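# A generalized low $\Pi^0_1$ class that hereditarily satisfies the join theorem for every iterated jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintioli constructed a special $\Pi^0_1$ class of generalized low reals in which every nonempty relatively open subset contains witnesses to the Posner–Robinson join theorem. We construct a special $\Pi^0_1$ class $P$ of generalized low reals in which every nonempty $\Pi^0_1$ subclass contains witnesses to the join theorem for the $\alpha$th jump, for every computable $\alpha\ge1$, and for the hyperjump. The same join theorems hold in every nonempty $\Pi^0_1$ class Muchnik above $P$. We also show that generalized lowness cannot be uniform on a $\Pi^0_1$ class with the Join Property.

## 1. Introduction

All $\Pi^0_1$ classes below are subsets of $2^\omega$ or $3^\omega$. Such a class is *special* if it is nonempty and has no computable member. Let $\mathrm{GL}_1=\{X:X'\equiv_T X\oplus0'\}$.

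Following Jananthan and Simpson [JS1], a class $Q$ has the *Join Property* (JP) if, for all noncomputable $Z$ and all $A\ge_T Z\oplus0'$, some $B\in Q$ satisfies
$$A\equiv_T B'\equiv_T B\oplus0'\equiv_T B\oplus Z.$$
It has the *Pseudojump Inversion Property* (PJI) if, for all $e$ and all $A\ge_T0'$, some $B\in Q$ satisfies $A\equiv_T B\oplus W_e^B\equiv_T B\oplus0'$.

### Previous results

With no restriction on the witness, the join theorem is due to Posner and Robinson [PR]. Shore and Slaman [ShS] proved a join theorem for iterated jumps. The version for the hyperjump is due to Slaman and to Jananthan and Simpson [JS2]. Day and Dzhafarov [DD] showed that Cohen forcing, which suffices for the first jump, cannot give the versions for $n\ge2$ jumps.

For witnesses in special $\Pi^0_1$ classes, the best results we know concern only the first jump.

* Jananthan and Simpson [JS1] proved that every Muchnik complete $\Pi^0_1$ class has JP and PJI, and constructed a special class with neither. They asked which Muchnik degrees correspond to these properties [JS1, Remark 1.6].
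* Cintioli [C, Theorem 1.2] constructed a special $\Pi^0_1$ class contained in $\mathrm{GL}_1$ which fails PJI and all of whose nonempty relatively open subsets have JP. He showed that every special $\Pi^0_1$ subclass of $\mathrm{GL}_1$ extends to such a class [C, Theorem 1.3]. He asked about higher levels, uniformity, and other degree classes [C, §8].

### New results

For $\alpha<\omega_1^{CK}$ let $X^{(\alpha)}$ be the $\alpha$th jump of $X$. For $\alpha=\omega_1^{CK}$ let $X^{(\alpha)}$ be the hyperjump $\mathcal O^X$.

**Definition.** Let $1\le\alpha\le\omega_1^{CK}$. A class $Q$ has $\mathrm{JP}_\alpha$ if the following holds. Suppose that $Z_0,Z_1,\ldots\in2^\omega$ satisfy $Z_i\not\le_T0^{(\beta)}$ for all $i$ and all $\beta<\alpha$, and that $A\ge_T0^{(\alpha)}\oplus\bigoplus_iZ_i$. Then some $B\in Q$ satisfies
$$A\equiv_T B^{(\alpha)}\equiv_T B\oplus0^{(\alpha)}\equiv_T B\oplus Z_i\qquad\text{for every }i.$$
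The class is *join-complete* if it has $\mathrm{JP}_\alpha$ for all $1\le\alpha\le\omega_1^{CK}$.

JP is the case of $\mathrm{JP}_1$ in which all the $Z_i$ are equal. The hypothesis on $Z_i$ is necessary, since $Z_i\le_T0^{(\beta)}$ implies $B\oplus Z_i\le_TB^{(\beta)}$.

**Theorem 1.** There is a special $\Pi^0_1$ class $P\subseteq2^\omega$, contained in $\mathrm{GL}_1$, such that:

* (a) Every nonempty $\Pi^0_1$ subclass of $P$ is join-complete and fails PJI.
* (b) If $Q$ is a nonempty $\Pi^0_1$ class and every member of $Q$ computes a member of $P$, then $Q$ is join-complete.

Part (a) strengthens the main theorem of [C] in three ways. It covers all iterated jumps and the hyperjump. It covers all nonempty $\Pi^0_1$ subclasses, where [C] covers the relatively open ones. It also joins countably many reals with one witness. The class of [C] does not satisfy (a) even for JP, because it contains the class of [JS1] that fails JP.

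Part (b) replaces Muchnik completeness in the theorem of [JS1] by a strictly weaker hypothesis. Indeed, the leftmost member of $P$ has incomplete c.e. degree, so by Arslanov's criterion it computes no diagonally noncomputable function.

The extension theorem of [C] improves accordingly, with no lowness hypothesis on the given class.

**Corollary 2.** Every special $\Pi^0_1$ class $Q\subseteq 2^\omega$ is contained in a special $\Pi^0_1$ class $Q^+$ such that $Q^+\setminus Q\subseteq\mathrm{GL}_1$ and every $\Pi^0_1$ subclass of $Q^+$ not contained in $Q$ is join-complete. These subclasses include every nonempty $Q^+\cap[\sigma]$.

No single reduction witnessing generalized lowness is claimed in [C] (see Remark 5.3 there). We show that none can exist, for that class or for ours.

**Theorem 3.** Let $Q\subseteq2^\omega$ be a $\Pi^0_1$ class, and suppose that one Turing functional $\Gamma$ satisfies $\Gamma(B\oplus0')=B'$ for all $B\in Q$. If $Z$ meets every dense $0'$-computable set of strings, then $B\oplus Z\in\mathrm{GL}_1$ for all $B\in Q$. Hence $Q$ has neither JP nor any $\mathrm{JP}_\alpha$.

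### Method

Sections 2–4 construct a compact, join-complete $\Pi^0_1(0')$ class $K\subseteq\mathrm{GL}_1$. Section 5 builds a $\Pi^0_1$ class in which every nonempty $\Pi^0_1$ subclass contains a copy of $K$.

The coding, and its use of compactness and cone avoidance, come from Kumabe–Slaman forcing [ShS]. We phrase it with small sets, as in bushy tree forcing [KM]. Running one class while waiting for a node of another to be enumerated goes back to Jockusch and Soare [JoS2] and Simpson [Si]. Moving into a cylinder of a c.e. open set as soon as one is available is the method also used in [C].

Juxtaposition denotes concatenation, and $\preceq$ is the prefix relation.

## 2. Words and small sets

Fix a computable list $(D_i,b_i,k_i)_{i\in\omega}$ of all triples consisting of a clopen subset of $2^\omega$, a bit and a natural number.

A *letter* is a ternary string $w2$ with $w\in2^{<\omega}$. Its *domain* is $D_{|w|}$ and its *bit* is $b_{|w|}$. A letter is *blank* if its domain is empty. A *word* is a finite, possibly empty, concatenation of letters. A real $Z$ will decode a sequence of letters by reading the bits of those letters whose domains contain $Z$.

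A word *avoids* $F\subseteq2^\omega$ if the domains of its letters are all disjoint from $F$. Let $S$ be a set of words and $a$ a word.

* $F$ *blocks $S$ at $a$* if $ac\notin S$ for every word $c$ that avoids $F$.
* $S$ is *$k$-small at $a$* if some set of at most $k$ reals blocks $S$ at $a$.
* $S$ is *small at $a$* if it is $k$-small at $a$ for some $k$.

**Lemma 4.**

(a) If $S$ is small at $a$, then $a\notin S$. At a fixed $a$, subsets of $k$-small sets are $k$-small, and the union of a $k$-small set and an $l$-small set is $(k+l)$-small. If $F$ blocks $S$ at $a$ and $c$ avoids $F$, then $F$ blocks $S$ at $ac$.

(b) If every finite subset of $S$ is $k$-small at $a$, then so is $S$. The statement "$S$ is $k$-small at $a$" is decidable for finite $S$, is $\Pi^0_1(X)$ for $X$-c.e. $S$, and is $\Sigma^1_1$ for $\Pi^1_1$ sets $S$. All of this is uniform.

(c) Let $S$ be $k$-small at $a$ and let $E\subseteq2^\omega$ be finite. Suppose either that $S$ is $X$-c.e. and no member of $E$ is computable in $X$, or that $S$ is $\Pi^1_1$ and no member of $E$ is hyperarithmetic. Then $S$ is blocked at $a$ by a set of size at most $k$ disjoint from $E$.

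*Proof.* Part (a) is immediate from the definitions.

The $k$-tuples of reals avoided by a word $c$ form a clopen subset of $(2^\omega)^k$, computable from $c$. The class $\mathcal C$ of $k$-tuples that block $S$ at $a$ is the complement of the union of these clopen sets over all $c$ with $ac\in S$. So $\mathcal C$ is $\Pi^0_1(X)$ if $S$ is $X$-c.e., and is $\Sigma^1_1$ if $S$ is $\Pi^1_1$. Since $S$ is $k$-small at $a$ exactly when $\mathcal C\ne\emptyset$, part (b) follows by compactness.

For (c), fix $j<k$ and $Z\in E$. If every tuple in $\mathcal C$ had $j$th coordinate $Z$, then $\{Z\}$ would be $\Pi^0_1(X)$, respectively $\Sigma^1_1$. Then $Z$ would be computable in $X$, respectively hyperarithmetic. So for some $m$, the tuples in $\mathcal C$ whose $j$th coordinate differs from $Z$ at $m$ form a nonempty class of the same complexity. Replace $\mathcal C$ by this class, and repeat for each of the finitely many pairs $(j,Z)$. ∎

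## 3. The class $K$

Fix a noncomputable low set $G\in2^\omega$. Let $V_e$ be the c.e. set of words $a$ such that $\Phi_e^a(e)\downarrow$, with $a$ used as a finite oracle. It is closed under extension of words.

Using $0'$, we define a set $N$ of words, called *nodes*. Each node $a$ has a level, an index for a c.e. set $R_a$ of words, and a number $r_a$, such that
$$R_a\text{ is }r_a\text{-small at }a.\tag{1}$$
The empty word is the node of level $0$, with $R_a=\emptyset$ and $r_a=0$.

Let $a$ be a node of level $e$. For $i\in\omega$, put $h=(G{\upharpoonright}i)2$ and $k=r_a+k_i$. The *children of $a$ with head $h$* are nodes of level $e+1$, defined by the first case that applies.

1. If $R_a$ is not $r_a$-small at $ah$, there are none.
2. If $V_e$ is $k$-small at $ah$, the only such child is $ah$. It is called *negative*, and receives the set $R_a\cup V_e$ and the number $r_a+k$.
3. Otherwise, find a finite $V\subseteq V_e$ that is not $k$-small at $ah$. Take the $\preceq$-minimal elements of $\{v\in V:v\succeq ah\}$. The children are those of them at which $R_a$ is $r_a$-small. They are called *positive*, and inherit $R_a$ and $r_a$.

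By Lemma 4, (1) is preserved, and $0'$ computes the finite list of children with a given head, together with their data. Distinct children of a node are incomparable. Hence the nodes properly extending $a$ are exactly its descendants.

**Lemma 5.** Let $a$ be a node and $b$ a bit. Let $E,F\subseteq2^\omega$ be disjoint finite sets, with no member of $E$ computable. Then, for infinitely many heads $h$, the node $a$ has a child $ahc$ such that:

* $h$ has bit $b$, and its domain contains $E$;
* $c$ avoids $E$;
* $hc$ avoids $F$.

*Proof.* By Lemma 4(c), choose $Y$ blocking $R_a$ at $a$, with $|Y|\le r_a$ and $Y\cap E=\emptyset$. Choose a clopen $D\supseteq E$ disjoint from $F\cup Y$. Take any of the infinitely many $i$ with $D_i=D$, $b_i=b$ and $k_i\ge|E\cup F|$, and let $h=(G{\upharpoonright}i)2$.

The set $Y$ blocks $R_a$ at $ah$, so case 1 does not apply. In case 2, let $c$ be empty. In case 3, the set $E\cup F\cup Y$ has size at most $k$, so it does not block $V$ at $ah$. Let $c$ be a shortest word avoiding it with $ahc\in V$. Then $ahc$ is minimal among the extensions of $ah$ in $V$, and $Y$ blocks $R_a$ at $ahc$. So $ahc$ is a child of $a$. ∎

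Let $T$ be the tree of all prefixes of nodes, and let $K=[T]\subseteq3^\omega$. Let $K_\infty\subseteq K$ consist of the reals that extend infinitely many nodes. It is nonempty by Lemma 5.

**Lemma 6.** The sets $N$ and $T$ are computable in $0'$. The class $K$ is contained in $\mathrm{GL}_1$ and has no nonempty $\Pi^0_1$ subclass.

*Proof.* We parse a string $\sigma$ starting from the root. Suppose we have reached a node $a$ and $\sigma=a\rho$. If $\rho$ contains no $2$, then $\sigma\in T$ exactly when $\rho\prec G$, by Lemma 5 with $E=F=\emptyset$. Otherwise $\rho$ begins with a letter $h$, and $0'$ lists the finitely many children of $a$ with head $h$. If $\sigma$ extends one of them, we continue from that child. If $\sigma$ is a proper prefix of one, then $\sigma\in T$. In the remaining case $\sigma\notin T$.

This procedure decides $T$ and $N$. It also shows that every member of $K\setminus K_\infty$ has the form $aG$ with $a\in N$. Such a real is low and noncomputable.

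Let $B\in K_\infty$, and let $a\prec B$ be its node of level $e+1$, which $B\oplus0'$ can find. If $a$ is positive, then $e\in B'$. If $a$ is negative, then $V_e\subseteq R_{a^*}$ for every later node $a^*\prec B$. By (1) none of these nodes is in $V_e$, so $e\notin B'$. Hence $B\in\mathrm{GL}_1$.

Next we show that any $\Pi^0_1$ class $Q$ meeting $K_\infty$ has infinitely many computable members. Choose $e$ with $Q=\{X:e\notin X'\}$, and let $B\in Q\cap K_\infty$. The node $a\prec B$ of level $e+1$ is negative, so $V_e$ is small at $a$. A word made of blank letters avoids every set. Therefore $ahhh\cdots\in Q$ for every blank letter $h$.

Applying this to singletons shows that $K_\infty$, and hence $K$, has no computable member. A $\Pi^0_1$ subclass of $K$ must therefore miss $K_\infty$, so it is countable. If it were nonempty, it would have an isolated, hence computable, member. ∎

## 4. $K$ is join-complete

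### 4.1. A general construction

Fix an oracle $H\ge_T0'$, noncomputable reals $Z_i$, and $A\in 2^\omega$ with $A\ge_TH\oplus\bigoplus_iZ_i$. Write $E_s=\{Z_0,\dots,Z_s\}$.

Suppose we are given a family of sets of words, called *tame* and presented by indices. We assume that it contains $\emptyset$, is effectively closed under finite unions, and satisfies the following two conditions.

* **(T1)** $H$ decides, uniformly, whether a given tame set is $k$-small at $a$.
* **(T2)** If a tame set is $k$-small at $a$, then for each $s$ it is blocked at $a$ by a set of size at most $k$ disjoint from $E_s$.

A *task* is a set of triples $(a,S,l)$, where $a\in N$ and $S$ is (an index of) a tame set that is $l$-small at $a$. Its *target* is the set of first coordinates of its triples.

A sequence of tasks $\Theta_s$ with targets $M_s$ is *effective* if $H$ can do the following uniformly:

* enumerate $\Theta_s$ and decide membership in $M_s$;
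* decide whether $M_s$ is $k$-small at $a$ and, if it is, produce a tame superset of $M_s$ that is $k$-small at $a$.

We call the supersets so produced *covers*. When $M_s$ is itself given as a tame set, we use it as its own cover.

Given nodes $a_0\prec a_1\prec\cdots$, call a set of words *rejected* if it is small at $a_s$ for all sufficiently large $s$. A rejected set contains only finitely many $a_s$, and its subsets are rejected.

**Lemma 7.** For any effective sequence of tasks, $A$ computes a sequence of nodes $a_0\prec a_1\prec\cdots$, with union $B\in K_\infty$, and a labelling of the tasks as *met* or *avoided*, such that:

* (i) if $\Theta_s$ is met, then some $(a,S,l)\in\Theta_s$ has $a\prec B$ and $S$ rejected;
* (ii) if $\Theta_s$ is avoided, then a cover of $M_s$ is rejected;
* (iii) $A\equiv_TB\oplus H\equiv_TB\oplus Z_i$ for every $i$.

*Proof.* A *state* is a triple $(a,R,r)$ with $a\in N$ and $R$ a tame set that is $r$-small at $a$. We start with the empty word, $R=\emptyset$ and $r=0$. Let $a_s$ be the node of the state at the start of stage $s$. Each stage has two steps.

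*Step 1.* Let the state be $(a,R,r)$, and put $k=r+s+1$.

If $M_s$ is $k$-small at $a$, label $\Theta_s$ avoided. Produce the cover $S$ and pass to the state $(a,R\cup S,r+k)$.

Otherwise label $\Theta_s$ met, and search for a word $c$ such that:

* $ac\in M_s$, and no proper prefix of $ac$ extending $a$ lies in $M_s$;
* $c$ avoids $E_s$;
* $R$ is $r$-small at $ac$.

These conditions are decidable in $A$. To see that $c$ exists, let $F$ block $R$ at $a$, with $|F|\le r$. Since $|F\cup E_s|\le k$, some word $c$ avoiding $F\cup E_s$ has $ac\in M_s$. A shortest such word satisfies all three conditions.

Take the first triple of the form $(ac,S,l)$ in the enumeration of $\Theta_s$, and pass to the state $(ac,R\cup S,r+l)$.

*Step 2.* Let $(a,R,r)$ now denote the current state. Search for a child $ahc$ of $a$, with head $h$, such that $h$ has bit $A(s)$, the domain of $h$ contains $E_s$, $c$ avoids $E_s$, and $R$ is $r$-small at $ahc$. These conditions are decidable in $A$. Such a child exists by Lemma 5, applied to $E_s$ and a blocking set $F$ for $R$ given by (T2). Pass to the state $(ahc,R,r)$.

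The construction is computable in $A$. The set $R$ only grows and is always small at the current node. So every set added to it is rejected, which gives (i) and (ii).

From stage $i$ on, the only letters appended whose domains contain $Z_i$ are the heads chosen in Step 2. Their bits are $A(i),A(i+1),\ldots$. Hence $A\le_TB\oplus Z_i$.

Finally, $B\oplus H$ recovers the sequence of states. In Step 1, $H$ decides which case holds. In the first case, $H$ computes the new state. In the second case, $ac$ is the shortest prefix of $B$ that extends $a$ and lies in $M_s$, and $H$ then finds $(S,l)$. In Step 2, the new node is the next node along $B$, and the bit of its head is $A(s)$. Hence $A\le_TB\oplus H$.

The reverse reductions in (iii) hold because $A$ computes $B$, $H$ and each $Z_i$. ∎

**The case $\alpha=1$.** Take $H=0'$, let $\emptyset$ be the only tame set, and let every task be empty. Lemma 7, together with $K\subseteq\mathrm{GL}_1$, shows that $K$ has $\mathrm{JP}_1$.

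### 4.2. Borel codes

We use standard hyperarithmetic theory, for which see [Sa] and [AK]. Fix a $\Pi^1_1$ path through Kleene's $\mathcal O$ of order type $\omega_1^{CK}$, and identify each computable ordinal with its notation on this path.

A *code of rank $0$* is an index for a $0'$-c.e. set of ternary strings. It denotes the open subset of $3^\omega$ that they generate. A *code $p$ of rank $\beta>0$* is an index for a $0'$-c.e. set of codes of smaller rank. It denotes
$$[\![p]\!]=\bigcup_{q\in p}\bigl(3^\omega\setminus[\![q]\!]\bigr).$$
Formally, a code is any pair $(\beta,e)$, and enumerated pairs whose first entry is not below $\beta$ are ignored. Thus the codes of rank below a given ordinal can be listed effectively.

Codes of rank $\beta$ describe the $\Sigma^0_{1+\beta}(0')$ sets. In particular, we have the following standard fact:
$$\{B:n\in(B\oplus0')^{(\beta+1)}\}\text{ has a code of rank }\beta,\text{ uniformly in }n\text{ and }\beta.\tag{2}$$

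To each code $p$ we attach a set $N_p\subseteq N$, and a set of triples $\Theta_p$ with target $N_p$.

* If $p$ has rank $0$, then $N_p$ is the set of nodes extending a string in $p$, and $\Theta_p=\{(a,\emptyset,0):a\in N_p\}$.
* If $p$ has positive rank, then
$$N_p=\{a\in N:\ N_q\text{ is small at }a\text{ for some }q\in p\},$$
and $\Theta_p$ consists of the triples $(a,N_q,l)$ with $a\in N$, $q\in p$, and $N_q$ $l$-small at $a$.

If $p$ has rank $\beta$, then $N_p$ is c.e. in $(0')^{(\beta)}$, uniformly in $p$. This follows by effective transfinite recursion. Indeed, if $q$ has rank $\delta<\beta$, then by Lemma 4(b) the $l$-smallness of $N_q$ is decidable in $(0')^{(\delta+1)}$, and so, uniformly, in $(0')^{(\beta)}$.

**Lemma 8.** Suppose that the tasks in Lemma 7 include $\Theta_p$ for all codes $p$ of rank below $\gamma$, where $\gamma\le\omega_1^{CK}$. Then, for each such $p$,
$$\Theta_p\text{ is met}\iff B\in[\![p]\!]\iff N_p\text{ is not rejected}.$$

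*Proof.* If $N_p$ is not rejected, then $\Theta_p$ is met, by Lemma 7(ii). We prove the other two implications of the cycle by induction on the rank.

Let $p$ have rank $0$. If $\Theta_p$ is met, then $B$ extends a member of $N_p$, so $B\in[\![p]\!]$. If $B\in[\![p]\!]$, then $a_s\in N_p$ for all large $s$, so $N_p$ is not rejected.

Let $p$ have positive rank. If $\Theta_p$ is met, then $N_q$ is rejected for some $q\in p$. By induction $B\notin[\![q]\!]$, so $B\in[\![p]\!]$. If $B\in[\![p]\!]$, choose $q\in p$ with $B\notin[\![q]\!]$. By induction $N_q$ is rejected, that is, small at $a_s$ for all large $s$. Then $a_s\in N_p$ for all large $s$, so $N_p$ is not rejected. ∎

### 4.3. The case $2\le\alpha<\omega_1^{CK}$

Let $A$ and the $Z_i$ be as in the definition of $\mathrm{JP}_\alpha$. Write $\alpha=1+\gamma$, and put $H=(0')^{(\gamma)}\equiv_T0^{(\alpha)}$. Call a set tame if it is c.e. in $(0')^{(\beta)}$ for some $\beta<\gamma$; its index specifies $\beta$.

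Condition (T1) holds by Lemma 4(b). For $\beta<\gamma$ we have $1+\beta<\alpha$, so no $Z_i$ is computable in $(0')^{(\beta)}\equiv_T0^{(1+\beta)}$. Hence (T2) holds by Lemma 4(c).

The tasks $\Theta_p$ of rank below $\gamma$ form an effective sequence. Apply Lemma 7 to them. By Lemma 8 and (2), $A$ computes $(B\oplus0')^{(\beta+1)}$ uniformly in $\beta<\gamma$, and so computes $(B\oplus0')^{(\gamma)}$. Since $B'\equiv_TB\oplus0'$,
$$B^{(\alpha)}\equiv_T(B\oplus0')^{(\gamma)}\le_TA\equiv_TB\oplus0^{(\alpha)}\le_TB^{(\alpha)}.$$
Together with Lemma 7(iii), this shows that $K$ has $\mathrm{JP}_\alpha$.

### 4.4. The hyperjump

Now suppose that no $Z_i$ is hyperarithmetic and that $A\ge_T\mathcal O\oplus\bigoplus_iZ_i$. Put $H=\mathcal O$, and let the tame sets be the $\Pi^1_1$ sets. Lemma 4 gives (T1) and (T2).

In this subsection $\beta,\lambda,\mu$ range over computable ordinals. We use *boundedness* in the following form: if $\varphi$ is $\Pi^1_1$ and $\forall n\,\exists\lambda\,\varphi(n,\lambda)$, then $\exists\mu\,\forall n\,\exists\lambda<\mu\ \varphi(n,\lambda)$.

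Fix trees $T_e^X\subseteq\omega^{<\omega}$, uniformly computable in $X$, such that
$$\mathcal O^X\equiv_T\{e:T_e^X\text{ is well-founded}\}.$$
Choose the list so that $T^X_{e_n}=\{\sigma:\langle n\rangle\sigma\in T_e^X\}$ for a computable map $(e,n)\mapsto e_n$. The rank of a well-founded tree satisfies
$$\operatorname{rk}T_e^X=\sup\{\operatorname{rk}T^X_{e_n}+1:\langle n\rangle\in T_e^X\}.$$
Ill-founded trees have rank $\infty$.

We have $\operatorname{rk}T_e^X>\beta$ exactly when some $\langle n\rangle\in T_e^X$ satisfies $\operatorname{rk}T^X_{e_n}>\delta$ for all $\delta<\beta$. So effective transfinite recursion gives codes $q(e,\beta)$, of rank $2\beta+2$, for the sets $\{X:\operatorname{rk}T_e^X>\beta\}$. Let $p(e,\lambda)$ be the code of rank $2\lambda+1$ whose members are the $q(e,\beta)$ with $\beta<\lambda$. It denotes $\{X:\operatorname{rk}T_e^X<\lambda\}$. Define
$$S_e^\lambda=N_{p(e,\lambda)},\qquad S_e=\bigcup_\lambda S_e^\lambda,$$
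$$L_e^\lambda=\{a\in N:\exists n\ (S^\lambda_{e_n}\text{ is small at }a)\},\qquad L_e=\{a\in N:\exists n\ (S_{e_n}\text{ is small at }a)\}.$$
The sets $S_e^\lambda$ and $L_e^\lambda$ are hyperarithmetic, uniformly in $e$ and $\lambda$. As $\lambda$ grows, $S_e^\lambda$ increases and $L_e^\lambda$ decreases. Uniformly in $e$, the set $S_e$ is $\Pi^1_1$ and $L_e$ is $\Sigma^1_1$. Also $L_e\subseteq L_e^\lambda$ for every $\lambda$.

**Claim.** $L_e$ is $k$-small at $a$ if and only if some $L_e^\lambda$ is $k$-small at $a$.

*Proof.* We first show that $L_e=\bigcap_\lambda L_e^\lambda$. Let $d\in N\setminus L_e$. For all $n$ and $l$, some finite subset of $S_{e_n}$ is not $l$-small at $d$, so some $S_{e_n}^\lambda$ is not $l$-small at $d$. By boundedness, a single $\lambda$ works for all $n$ and $l$. Then $d\notin L_e^\lambda$.

Now suppose that $L_e$ is $k$-small at $a$. For each $m$, some $L_e^\lambda$ agrees with $L_e$ on the words of length at most $m$. So for each $m$ there is a $\lambda$ such that the restriction of $L_e^\lambda$ to these words is $k$-small at $a$. By boundedness, a single $\lambda$ works for all $m$. By Lemma 4(b), $L_e^\lambda$ is $k$-small at $a$. The converse is trivial. ∎

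Apply Lemma 7 to an $\mathcal O$-computable list of the following tasks:

* $\Theta_p$, for every code $p$;
* for each $e$, the task $\Xi_e$ consisting of all $(a,N_{q(e,\beta)},l)$ with $a\in N$ and $N_{q(e,\beta)}$ $l$-small at $a$; its target is $S_e$;
* for each $e$, the task $\Omega_e$ consisting of all $(a,S_{e_n},l)$ with $a\in N$ and $S_{e_n}$ $l$-small at $a$; its target is $L_e$.

This sequence is effective. The oracle $\mathcal O$ enumerates the tasks and decides their targets, and the targets of the first two kinds are tame. By the Claim, the $k$-smallness of $L_e$ at $a$ is a $\Pi^1_1$ statement. When it holds, $\mathcal O$ finds a $k$-small set $L_e^\lambda$, which we use as the cover.

If $S_e$ is rejected, then so is every $S_e^\lambda$. Thus Lemma 8 gives
$$S_e\text{ rejected}\ \Longrightarrow\ \operatorname{rk}T_e^B\ge\omega_1^{CK}.\tag{3}$$
If $\Xi_e$ is met, then some $N_{q(e,\beta)}$ is rejected, so $\operatorname{rk}T_e^B\le\beta$. Combining this with (3),
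$$\Xi_e\text{ is met}\iff\operatorname{rk}T_e^B<\omega_1^{CK}.\tag{4}$$

Next, no $T_e^B$ has rank exactly $\omega_1^{CK}$. There are two cases.

* If $\Omega_e$ is met, then some $S_{e_n}$ is rejected. By (3), $\operatorname{rk}T_e^B>\omega_1^{CK}$.
* If $\Omega_e$ is avoided, then some $L_e^\lambda$ is rejected, so $a_s\notin L_e^\lambda$ for all large $s$. Hence no $S^\lambda_{e_n}$ is rejected. By Lemma 8, $\operatorname{rk}T^B_{e_n}<\lambda$ for all $n$, so $\operatorname{rk}T_e^B\le\lambda$.

A well-founded tree of rank at least $\omega_1^{CK}$ has a node above which its rank is exactly $\omega_1^{CK}$, and our list is closed under passing to the tree above a node. So every well-founded $T_e^B$ has rank below $\omega_1^{CK}$.

By (4), $T_e^B$ is therefore well-founded exactly when $\Xi_e$ is met. Thus
$$\mathcal O^B\le_TA\equiv_TB\oplus\mathcal O\le_T\mathcal O^B.$$
Together with Lemma 7(iii), this gives $\mathrm{JP}_{\omega_1^{CK}}$. Hence $K$ is join-complete.

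## 5. Placing $K$ in every subclass

A *copy* of $K$ is the image of $K$ under a Turing functional that is total on $K$ and whose inverse on the image is also given by a Turing functional. A copy of $K$ has the same Turing degrees as $K$.

**Proposition 9.** Let $T\subseteq3^{<\omega}$ be a $0'$-computable tree. Suppose that $K=[T]$ is nonempty, is contained in $\mathrm{GL}_1$, and has no nonempty $\Pi^0_1$ subclass. Then there is a nonempty $\Pi^0_1$ class $P\subseteq3^\omega$, contained in $\mathrm{GL}_1$, every nonempty $\Pi^0_1$ subclass of which contains a copy of $K$.

*Proof.* Let $(T_s)$ be a computable approximation to $T$, and put
$$W=\{\tau:\exists s\ge|\tau|\ \forall\sigma\preceq\tau\ (\sigma\in T_s)\}.$$
This is a c.e. tree containing $T$. A string outside $T$ has only finitely many extensions in $W$, so $[W]=K$. Fix a computable enumeration $(W_s)$ of $W$.

Let $U_n=\{X\in3^\omega:n\in X'\}$, with computable increasing clopen approximations $U_{n,s}$. Every $\Pi^0_1$ subclass of $3^\omega$ is the complement of some $U_n$.

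The idea is to copy $W$ one digit at a time. While waiting for a node to enter $W$, we run a fresh instance of the whole construction, in which one more set $U_n$ is decided.

**Construction.** For $\rho,\tau\in3^{<\omega}$ and $n\in\omega$, we define nonempty clopen subsets $\mathcal S_s(\rho,n,\tau)$, $\mathcal L_s(\rho,n)$ and $\mathcal M_s(\rho,n,\tau)$ of the cylinder $[\rho]$. The definition is by recursion on $s$, in the following order.

1. Put $\mathcal S_0(\rho,n,\tau)=[\rho]$. For $s>0$, put
$$\mathcal S_s(\rho,n,\tau)=\bigcup_{j<3}\mathcal M_{s-1}(\rho j,n,\tau j).$$

2. If $\mathcal S_t(\rho,n+1,\emptyset)\cap U_{n,t}=\emptyset$ for all $t\le s$, put $\mathcal L_s(\rho,n)=\mathcal S_s(\rho,n+1,\emptyset)$. Otherwise take the least $t$ for which this intersection is nonempty. Let $u(\rho,n)$ be the first string whose cylinder is contained in it, and put
$$\mathcal L_s(\rho,n)=\mathcal S_s(u(\rho,n),n+1,\emptyset).$$

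3. If $\tau\notin W_s$, put $\mathcal M_s(\rho,n,\tau)=\mathcal L_s(\rho,n)$. Otherwise take the least $t$ with $\tau\in W_t$. Let $v(\rho,n,\tau)$ be the first string whose cylinder is contained in $\mathcal L_t(\rho,n)$, and put
$$\mathcal M_s(\rho,n,\tau)=\mathcal S_s(v(\rho,n,\tau),n,\tau).$$

Each value depends on finitely many earlier values, so the recursion is computable.

All three families decrease with $s$, by simultaneous induction. The only case needing comment is a stage $t>0$ at which clause 2 or 3 switches to its second alternative. At such a stage we have, respectively,
$$\mathcal L_t(\rho,n)\subseteq[u(\rho,n)]\subseteq\mathcal S_t(\rho,n+1,\emptyset)\subseteq\mathcal S_{t-1}(\rho,n+1,\emptyset)=\mathcal L_{t-1}(\rho,n),$$
$$\mathcal M_t(\rho,n,\tau)\subseteq[v(\rho,n,\tau)]\subseteq\mathcal L_t(\rho,n)\subseteq\mathcal L_{t-1}(\rho,n)=\mathcal M_{t-1}(\rho,n,\tau).$$

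Let $\mathcal S,\mathcal L,\mathcal M$ denote the intersections over $s$. They are nonempty $\Pi^0_1$ classes. If clause 2 never switches, put $u(\rho,n)=\rho$. Then $u$ is total and computable in $0'$, while $v$ is partial computable and is defined exactly when $\tau\in W$. In the limit,
$$\mathcal S(\rho,n,\tau)=\bigcup_{j<3}\mathcal M(\rho j,n,\tau j),\qquad \mathcal L(\rho,n)=\mathcal S(u(\rho,n),n+1,\emptyset),$$
$$\mathcal M(\rho,n,\tau)=\begin{cases}\mathcal S(v(\rho,n,\tau),n,\tau)&\text{if }\tau\in W,\\ \mathcal L(\rho,n)&\text{if }\tau\notin W.\end{cases}$$
Moreover,
$$\mathcal L(\rho,n)\subseteq U_n\text{ if clause 2 switches, and }\mathcal L(\rho,n)\cap U_n=\emptyset\text{ otherwise}.\tag{5}$$
Put $P=\mathcal S(\emptyset,0,\emptyset)$.

**Copies of $K$.** Fix $\rho$ and $n$. For $B\in K$, define
$$\rho_0=\rho,\qquad \rho_{m+1}=v\bigl(\rho_mB(m),\,n,\,B{\upharpoonright}(m+1)\bigr),\qquad \pi_{\rho,n}(B)=\bigcup_m\rho_m.$$
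The nonempty closed sets $\mathcal S(\rho_m,n,B{\upharpoonright}m)\subseteq[\rho_m]$ are nested, so $\pi_{\rho,n}(B)\in\mathcal S(\rho,n,\emptyset)$. The map $\pi_{\rho,n}$ is computable. So is its inverse, since $B(m)$ is the digit of $\pi_{\rho,n}(B)$ that follows $\rho_m$. Thus every $\mathcal S(\rho,n,\emptyset)$, and hence every $\mathcal L(\rho,n)$, contains a copy of $K$.

**Members of $P$.** Each $X\in P$ determines an infinite sequence of triples $(\rho,n,\tau)$ with $X\in\mathcal S(\rho,n,\tau)\subseteq P$, starting from $(\emptyset,0,\emptyset)$. Given one such triple, let $j=X(|\rho|)$.

* If $\tau j\in W$, the next triple is $(v(\rho j,n,\tau j),n,\tau j)$.
* Otherwise the next triple is $(u(\rho j,n),n+1,\emptyset)$. We call this a *restart*. In this case $X\in\mathcal L(\rho j,n)\subseteq P$.

The sequence is computable in $X\oplus0'$.

If $X$ has finitely many restarts, then $X=\pi_{\rho,n}(B)$ for some $\rho$, $n$ and $B\in[W]=K$. So $X\equiv_TB$, and $X\in\mathrm{GL}_1$.

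If $X$ has infinitely many restarts, then for each $n$ the oracle $X\oplus0'$ finds a $\rho$ with $X\in\mathcal L(\rho,n)$. By (5), $0'$ then decides whether $n\in X'$. So again $X\in\mathrm{GL}_1$.

**Subclasses of $P$.** Let $Q=3^\omega\setminus U_n$ be a nonempty $\Pi^0_1$ subclass of $P$.

Suppose that every member of $Q$ has finitely many restarts. Then $Q$ is covered by the countably many compact sets $\pi_{\rho,m}(K)$. By the Baire category theorem, some nonempty $Q\cap[\sigma]$ lies inside one of them. The image of a $\Pi^0_1$ class under a functional total on it is again $\Pi^0_1$. So $\pi_{\rho,m}^{-1}(Q\cap[\sigma])$ is a nonempty $\Pi^0_1$ subclass of $K$, a contradiction.

Hence some $X\in Q$ has infinitely many restarts, and so $X\in\mathcal L(\rho,n)$ for some $\rho$. Since $X\notin U_n$, (5) gives $\mathcal L(\rho,n)\subseteq Q$. Therefore $Q$ contains a copy of $K$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

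*Proof of Theorem 1.* By Lemma 6, Proposition 9 applies to the class $K$ of Section 3. Transfer the resulting class $P$ to $2^\omega$ by the computable homeomorphism given by $0\mapsto0$, $1\mapsto10$, $2\mapsto11$.

The class $P$ is special. If $X\in P$ were computable, then $\{X\}$ would contain a copy of $K$, whereas $K$ has no computable member.

(a) Every nonempty $\Pi^0_1$ subclass of $P$ contains a copy of $K$, so it is join-complete by Section 4.

PJI fails for the reason given in [C, Proposition 7.1]. Apply it with $A=0'$ and an index $e$ such that $W_e^X=\emptyset$ for all $X$. This would give a member $B\equiv_T0'$, which is not in $\mathrm{GL}_1$.

(b) By the hyperimmune-free basis theorem [JoS1], $Q$ has a member of hyperimmune-free degree. Turing reductions to such an oracle can be replaced by truth-table reductions. So some total functional $\Psi$ maps a member of $Q$ into $P$. Then $\Psi(Q)\cap P$ is a nonempty $\Pi^0_1$ subclass of $P$.

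Given $\alpha$, $A$ and $(Z_i)$ as in the definition of $\mathrm{JP}_\alpha$, part (a) gives a witness $B\in\Psi(Q)\cap P$. The class $\{Y\in Q:\Psi(Y)=B\}$ is nonempty and $\Pi^0_1(B)$. By the low basis theorem [JoS1] relative to $B$, it has a member $Y$ with $(Y\oplus B)'\equiv_TB'$.

Thus $B\le_TY$ and $Y'\equiv_TB'$. It follows that $Y^{(\alpha)}\equiv_TB^{(\alpha)}\equiv_TA$. For the hyperjump this holds because $Y$ and $B$ have the same hyperdegree. Since $B\le_TY\le_TA$, we also have $Y\oplus0^{(\alpha)}\equiv_TY\oplus Z_i\equiv_TA$ for all $i$. So $Y\in Q$ is a witness. ∎

**Remark.** For the ordinary Join Property on $P$, the proof is uniform. Run Lemma 7 with $H=0'$, empty tasks and every $Z_i=Z$, and apply $\pi_{\emptyset,0}$. One fixed functional produces the witness $X$ from $A\oplus Z\oplus0'$, and another recovers $A$ from $X\oplus Z$. The nonuniform choice between $Z$ and its complement, discussed in [C, §8], is not needed.

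*Proof of Corollary 2.* Write $Q=[T_Q]$ with $T_Q$ a computable tree. As in [C], let $\eta$ range over the minimal strings outside $T_Q$. Put
$$Q^+=Q\cup\bigcup_\eta\eta P.$$
The complement of $Q^+$ is $\bigcup_\eta\eta(2^\omega\setminus P)$, which is c.e. open. So $Q^+$ is a special $\Pi^0_1$ class, and $Q^+\setminus Q\subseteq\mathrm{GL}_1$.

A $\Pi^0_1$ subclass of $Q^+$ that is not contained in $Q$ meets some $\eta P$. It then contains $\eta P_1$ for a nonempty $\Pi^0_1$ class $P_1\subseteq P$, so it is join-complete by Theorem 1(a).

Finally, suppose that $[\sigma]$ meets $Q$. The computable real $\sigma000\cdots$ is not in $Q$, so it extends some $\eta\succ\sigma$. Hence $\eta P\subseteq Q^+\cap[\sigma]$. So no nonempty $Q^+\cap[\sigma]$ is contained in $Q$. ∎

## 7. Proof of Theorem 3

Here $U_e=\{X\in2^\omega:e\in X'\}$. Write $C=_QD$ for $C\cap Q=D\cap Q$. For clopen $C$ and $D$ this relation is c.e., by compactness.

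First, $0'$ can compute from $e$ a clopen set $C_e$ with $C_e=_QU_e$. It searches for an $m$ such that, for every $\sigma\in2^m$ with $[\sigma]\cap Q\ne\emptyset$, the computation $\Gamma(\sigma\oplus0')(e)$ halts within $m$ steps without reading beyond $\sigma$ in its first oracle. Such an $m$ exists by compactness. Let $C_e$ be the union of those cylinders $[\sigma]$ that give output $1$. By the limit lemma, fix a computable array of clopen sets $C_{e,s}$ with $C_{e,s}=C_e$ for all large $s$.

Fix $n$. For $\tau\in2^{<\omega}$, let $\mathcal D_\tau$ be the clopen set of all $X$ such that $\Phi_n^{X\oplus\tau}(n)$ halts within $|\tau|$ steps without reading beyond $\tau$ in its second oracle. These sets increase as $\tau$ is extended. Call $\tau$ *settled* if $\mathcal D_\nu=_Q\mathcal D_\tau$ for all $\nu\succeq\tau$.

The oracle $0'$ decides whether $\tau$ is settled, uniformly in $n$. It takes an index $e$ with $U_e=\bigcup_{\nu\succeq\tau}\mathcal D_\nu$ and tests whether $C_e=_Q\mathcal D_\tau$.

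**Claim.** The settled strings are dense.

*Proof.* Suppose that no extension of $\tau_0$ is settled. We enumerate an open set $U$. By the recursion theorem, we may use an index $e$ with $U=U_e$.

Begin with $\tau=\tau_0$, and enumerate $\mathcal D_\tau$ into $U$. We then work in rounds. At the start of each round, $\tau\succeq\tau_0$ and the part of $U$ enumerated so far agrees with $\mathcal D_\tau$ on $Q$.

A round first searches for an $s$, larger than the numbers $s$ used in earlier rounds, with $C_{e,s}=_Q\mathcal D_\tau$. This search succeeds. Otherwise nothing more would enter $U$, so $C_e=_Q\mathcal D_\tau$ and every large $s$ would qualify.

The round then goes through the extensions $\nu$ of $\tau$ in turn. For each one, it enumerates $\mathcal D_\nu$ into $U$ and waits for one of two events.

1. It sees that $\mathcal D_\nu=_Q\mathcal D_\tau$. It then moves on to the next $\nu$.
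2. It finds $t>s$ with $C_{e,t}\ne C_{e,s}$. It then replaces $\tau$ by $\nu$ and ends the round.

Each wait ends. Otherwise $U=_Q\mathcal D_\nu$ and $C_e=C_{e,s}=_Q\mathcal D_\tau$, so event 1 would occur. Since $\tau$ is not settled, event 1 cannot occur for every $\nu$. So every round ends with event 2. Then $C_{e,s}$ changes infinitely often, a contradiction. ∎

Now let $Z$ meet every dense $0'$-computable set of strings. For each $n$, the oracle $Z\oplus0'$ finds a prefix $\tau\prec Z$ that is settled for $n$. For every $B\in Q$,
$$n\in(B\oplus Z)'\iff B\in\mathcal D_\tau.$$
Hence $(B\oplus Z)'\le_TB\oplus Z\oplus0'$, so $B\oplus Z\in\mathrm{GL}_1$. In particular, $B\oplus Z\not\ge_T0'$.

Such reals $Z$ form a comeager set, so one of them is not hyperarithmetic. This $Z$ refutes JP and every $\mathrm{JP}_\alpha$ for $Q$. ∎
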